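\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator*{\osc}{osc}

\title{Strong inhibition in the time-elapsed model:\\ convergence to periodic solutions for every delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long time behaviour of the time-elapsed model of a neural network with strong inhibition and a fixed transmission delay $d$. Earlier work obtains oscillations in the limit $d\to\infty$, over finitely many delay intervals.

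We prove that, at large connectivity, every solution converges to a $2d$-periodic solution, whatever the delay. The outcome depends on the exponent $p$ with which the discharge rate decays under inhibition. For $p<1$ the limit is the steady state. For $p>1$ the periodic solutions are in one-to-one correspondence with the measurable labellings of $[0,d)$ by three symbols. We identify the stable ones and show that they attract generic histories. The main tool is an extension of the $L^1$ non-expansion principle to the delayed equation.

Without assuming large connectivity, we also build a continuum of periodic solutions for every delay when the instantaneous gain exceeds one and a non-degeneracy condition holds.
\end{abstract}

\section{Introduction}

\paragraph{The time-elapsed equation with delay.}
A large network of spiking neurons can be described by the probability density $n(t,x)$ of the time $x$ since a neuron last fired, and by its activity $I(t)$. When the transmission of a spike takes a time $d>0$, they solve
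\begin{equation}\label{eq:Ed}
\left\{\begin{aligned}
&\partial_t n+\partial_x n+r\big(x,I(t-d)\big)n=0,\qquad t,x\ge0,\\
&I(t)=n(t,0)=\int_0^\infty r\big(x,I(t-d)\big)n(t,x)\,dx,\\
&n(0,\cdot)=n_\ini,\qquad I=I_\ini\ \text{ on }[-d,0).
\end{aligned}\right.
\end{equation}
Throughout, $n_\ini$ is a probability density and the history $I_\ini$ is a Borel function with values in $[0,r_M]$. The discharge rate is a Borel function on $[0,\infty)^2$ of inhibitory type:
\begin{equation}\label{as:r}
\begin{gathered}
0\le r\le r_M,\qquad r(x,I)\ge r_1>0\ \text{ for }x\ge x_1,\ I\le r_M,\\
I\mapsto r(x,I)\text{ is non-increasing},\qquad I\mapsto r(\cdot,I)\text{ is continuous in }L^1_{\rm loc}.
\end{gathered}
\end{equation}
We introduce the response function of the network at time $t$,
\[
g_t(J)=G(n(t),J),\qquad\text{where}\quad G(n,J)=\int_0^\infty r(x,J)n(x)\,dx,
\]
so that $I(t)=g_t(I(t-d))$. With $R(x,J)=\int_0^xr(y,J)dy$, we also set
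\[
\Phi(J)=\Big(\int_0^\infty e^{-R(x,J)}dx\Big)^{-1},\qquad \ov n_J(x)=\Phi(J)e^{-R(x,J)}.
\]
The function $\Phi(J)=G(\ov n_J,J)$ is continuous and non-increasing. Its unique fixed point $\ov I$ gives the unique steady state $\ov n=\ov n_{\ov I}$.

Perthame, Rieutord and Salort \cite{PRS} proved that without delay, and for rates bounded below, all solutions converge to $\ov n$. With a delay, they showed that $I$ follows the iterates of $\Phi$ as $d\to\infty$, and these can oscillate when $\Phi'(\ov I)<-1$. That limit is taken on a fixed number of delay intervals. It does not say whether Eq.~\eqref{eq:Ed} has a periodic solution, nor what happens as $t\to\infty$ for a given $d$. These are the questions we address.

\paragraph{Main results.}
Our first result concerns rates $r(x,I)=S(x,bI)$ with a large connectivity $b$. We assume that $0\le S\le r_M$, that $S(x,\cdot)$ is $C^1$, and that for some function $\varphi>0$ and constants $C_0,\beta,N>0$,
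\begin{equation}\label{as:S}
\begin{gathered}
|S(x,u)-\varphi(u)|\le C_0e^{-\beta x}\varphi(u),\qquad -u\,\partial_uS=E(x,u)\,S,\\
0\le E(x,u)\le C_0u(1+u)^N,\qquad \lim_{u\to\infty}E(x,u)=p\in[0,\infty]\ \text{ uniformly in }x.
\end{gathered}
\end{equation}
Thus neurons recover from a spike exponentially fast, and inhibition reduces their rate roughly like $u^{-p}$. Examples are $S=\rho(x)\varphi(u)$, where $\rho\ge0$ is bounded and tends to $1$ exponentially fast, with $\varphi=(1+u)^{-p}$ or with the usual escape rate $\varphi=e^{-u}$ of \cite{GK}, for which $p=\infty$. An absolute refractory period is allowed.

We call \emph{pattern} a Borel function $\ell:\R\to\{-,0,+\}$ such that $\ell(t+d)=-\ell(t)$.

\begin{theorem}[Strong inhibition]\label{th:main}
Assume \eqref{as:S} with $p\ne1$. There is $b_0$, depending only on $S$, such that the following holds for $b\ge b_0$ and every $d>0$.

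(a) If $p<1$, every solution of Eq.~\eqref{eq:Ed} converges exponentially fast to the steady state.

(b) If $p>1$, there are disjoint intervals $U_-,U_0,U_+$ such that each pattern $\ell$ determines a unique $2d$-periodic solution $(n_\ell,I_\ell)$ with $I_\ell(t)\in U_{\ell(t)}$. Every solution converges to one of them:
\[
\lim_{t\to\infty}\|n(t)-n_\ell(t)\|_1=0,\qquad \lim_{k\to\infty}I(t+2kd)=I_\ell(t)\quad\text{for all }t .
\]
The solution $(n_\ell,I_\ell)$ is stable if and only if $\ell\neq0$ almost everywhere, and generic histories lead to a stable one.
\end{theorem}

Stability and genericity are made precise in Theorem~\ref{th:crit}. Since $\Phi'(\ov I)\to-p$ as $b\to\infty$ (Remark~\ref{rk:p}), the condition $\Phi'(\ov I)<-1$ of \cite{PRS} is the threshold for oscillations in this regime, for small delays as well as large ones.

Part (b) follows from a criterion (H), stated in Section~\ref{sec:crit}, which does not involve~$d$. We also verify it for the threshold rate simulated in \cite{PRS} when this rate is steep enough, and for $r=e^{-bI}\mathbf 1_{x\ge\sigma}$ with any $b>e$ when $\sigma$ is small enough. Under the same criterion, the large delay approximation holds for all times.

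\begin{theorem}[Large delays, uniformly in time]\label{th:large}
Assume \eqref{as:r} and (H). Then $\Phi$ has a two-cycle $I_\pm\in U_\pm$, and there are $C,\lambda>0$ with the following property. If $I_\ini\equiv I_-$ or $I_+$ and $J_k=\Phi^k(I_\ini)$, then for all $n_\ini$, $d>0$, $k\ge0$ and $0\le\theta<d$,
\[
\|n(kd+\theta)-\ov n_{J_k}\|_1+|I(kd+\theta)-J_{k+1}|\le Ce^{-\lambda\theta}.
\]
\end{theorem}

Hence the periodic limit of this solution is within $O(1/d)$ of the square wave of \cite{PRS} in time average, and the limits $t\to\infty$ and $d\to\infty$ commute.

The last result involves no large or small parameter. We set $\ov g=G(\ov n,\cdot)$ and call $\kappa=-\ov g'(\ov I)$ the instantaneous gain.

\begin{theorem}[General inhibitory rates]\label{th:gen}
Assume \eqref{as:r}, and that $\partial_Ir$ is bounded and continuous in $I$. Assume $\kappa>1$, which holds if $\Phi'(\ov I)<-1$ and $r$ is non-decreasing in $x$. Then $\ov g$ has a two-cycle, and the following holds for every $d>0$.

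(a) If some two-cycle $J_-<J_+$ of $\ov g$ satisfies $\ov g'(J_-)\,\ov g'(J_+)\ne1$, then Eq.~\eqref{eq:Ed} has a continuum of non-constant $2d$-periodic solutions, distinct up to time translation.

(b) If $\partial_Ir<0$ for $x\ge x_1$, $n_\ini$ has unbounded support and $I_\ini$ is constant, then $I(t)$ has no limit as $t\to\infty$, except possibly for one value of the constant.
\end{theorem}

\paragraph{Motivations and earlier work.}
The mathematical study of the model began in \cite{PPS1,PPS2}. Periodic solutions with jumps are known for excitatory networks without delay \cite{PPS2,TCPS}. Relaxation to equilibrium has been proved when the equation is close to a linear one, by spectral methods \cite{MQW}, Doeblin's method \cite{CY} and comparison principles \cite{CCT1}. This includes a strong connectivity regime in which the rate saturates at a positive limit, which corresponds to $p=0$ above. For a discrete delay, the linear stability and instability of steady states are studied in \cite{CCT2}. Sep\'ulveda, Torres and Villada \cite[Example~1]{STV} simulated a strongly inhibitory network with delay and conjectured that the limiting profile is $2d$-periodic. Theorem~\ref{th:main} proves this behaviour for a discrete delay and large connectivity. The description of large delays by iterates comes from the integrate-and-fire model \cite{CCR}; see also \cite{RS}. We know of no earlier proof that Eq.~\eqref{eq:Ed} has periodic solutions for an inhibitory rate that depends on age.

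When $r$ does not depend on $x$, the activity solves $I(t)=r(I(t-d))$. Convergence to discontinuous periodic functions is classical for such difference equations \cite{SMR}. Families of stable states indexed by measurable sets also occur in models of phase transitions \cite{Pego,BFRW}. In Eq.~\eqref{eq:Ed}, each phase $\theta$ carries its own sequence $I(\theta+kd)$, and all these sequences are coupled through $n$. The coupling is not small, and a set of phases of positive measure may remain forever in a region where $g_t$ is expanding. We handle this by showing that the distance between two solutions is fed only by the smaller of two quantities: the direct effect of the difference of the inputs, and the difference of the activities. The first is small where $g_t$ contracts, and the second where it expands. This estimate combines the sign structure found in \cite{PRS} with a coupling argument in the spirit of \cite{CY,FP}.

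\paragraph{Organisation of the paper.}
The non-expansion estimate is proved in Section~\ref{sec:lin}. In Section~\ref{sec:conv} we state the criterion (H), classify the dynamics under it, and prove Theorem~\ref{th:large}. Section~\ref{sec:ex} verifies the criterion and contains the proof of Theorem~\ref{th:main}. Theorem~\ref{th:gen} is proved in Section~\ref{sec:gen}.

\section{A non-expansion estimate with delay}\label{sec:lin}

We first prescribe a Borel input $J(t)\in[0,r_M]$ and consider the linear equation
\begin{equation}\label{eq:lin}
\partial_tn+\partial_xn+r(x,J(t))n=0,\qquad n(t,0)=I(t):=g_t(J(t)).
\end{equation}

\subsection{Bounds and regularity of the response function}

Integration along characteristics gives
\begin{equation}\label{eq:char}
n(t,x)=\begin{cases}I(t-x)\exp\big(-\int_0^xr(y,J(t-x+y))dy\big),&x<t,\\[3pt]
n_\ini(x-t)\exp\big(-\int_0^tr(x-t+s,J(s))ds\big),&x>t,\end{cases}
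\end{equation}
and the boundary condition becomes a linear Volterra equation for $I$. There is therefore a unique solution $n\in C([0,\infty);L^1)$. It is a probability density, and $0\le I\le r_M$. Eq.~\eqref{eq:Ed} is then solved one delay interval at a time, and $I(t)$ is defined for every $t$. If $r\ge r_0\ge0$, then with $\tau=\min(t,z)$,
\begin{equation}\label{eq:tail}
e^{-r_M\tau}\int_{z-\tau}^\infty n(t-\tau,x)dx\le\int_z^\infty n(t,x)dx\le e^{-r_0\tau}\int_{z-\tau}^\infty n(t-\tau,x)dx .
\end{equation}

\begin{lemma}[Equicontinuity]\label{lem:equi}
For a given $n_\ini$, the function $(t,J)\mapsto g_t(J)$ has a modulus of continuity on $[0,\infty)\times[0,r_M]$ that does not depend on the input. Likewise, all solutions defined for $t\in\R$ share one modulus of continuity.
\end{lemma}

\begin{proof}
By \eqref{eq:char}, $n(t,x)\le r_Me^{-r_1(x-x_1)_+}+n_\ini(x-t)e^{-r_1(t-x_1)_+}$, and the last term is absent for solutions defined on $\R$. The densities $n(t)$ thus form a tight and uniformly integrable family. Since $J\mapsto r(\cdot,J)$ is bounded and uniformly continuous from $[0,r_M]$ to $L^1_{\rm loc}$, we obtain equicontinuity in $J$. Next, $\|n(t+h)-n(t,\cdot-h)\|_1\le2r_Mh$, so
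\[
|g_{t+h}(J)-g_t(J)|\le2r_M^2h+\int_0^\infty|r(x+h,J)-r(x,J)|\,n(t,x)dx .
\]
This tends to $0$ uniformly as $h\to0$, because the functions $r(\cdot,J)$ form a compact subset of $L^1_{\rm loc}$.
\end{proof}

\subsection{Non-expansion up to a defect}

Let $n,\wt n$ solve Eq.~\eqref{eq:lin} with inputs $J,\wt J$. We set
\[
w=n-\wt n,\qquad y(t)=I(t)-\wt I(t),\qquad a(t)=\wt g_t(J(t))-\wt g_t(\wt J(t)).
\]
Let $\xi(t)$ be the point closest to $0$ in the segment with endpoints $a(t)$ and $y(t)$. The \emph{defect} is
\begin{equation}\label{def:zeta}
\zeta(t):=|\xi(t)|\le\min\big(|a(t)|,|y(t)|\big)\le r_M .
\end{equation}
For two solutions of the nonlinear equation without delay, $ay\le0$ and the defect vanishes. This is the situation of \cite{PRS}.

Let $\underline r\ge0$ be a non-decreasing function such that $r(x,J)\ge\underline r(x)$ for $J\le r_M$, let $\underline R(z)=\int_0^z\underline r$, and let $\beta>0$. For a bounded Borel function $\psi$ we define
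\[
[\psi]=\sup_{z\ge0}\Big(e^{\beta z-\underline R(z)}\osc_{[z,\infty)}\psi\Big).
\]

\begin{prop}[Non-expansion up to a defect]\label{prop:mem}
Assume \eqref{as:r}, and $[r(\cdot,J)]\le H$ for all $J\in[0,r_M]$. There are $\alpha,C>0$, depending only on $\beta$, $H$ and an upper bound for $r_M$, such that for $s\le t$,
\[
\Big|\int_0^\infty\psi(x)w(t,x)dx\Big|\le C[\psi]\Big(e^{-\alpha(t-s)}\|w(s)\|_1+\int_s^te^{-\alpha(t-\tau)}\zeta(\tau)d\tau\Big).
\]
\end{prop}

\begin{proof}
\textbf{First step. The equation for $w$.} Write $r=r(x,J(\tau))$ and $\wt r=r(x,\wt J(\tau))$. Because the rate is monotone in the input, $(r-\wt r)\wt n$ has one sign at each time. It therefore equals $a(\tau)\mu_\tau$ for a probability measure $\mu_\tau$; we take $\mu_\tau=\delta_0$ when $a(\tau)=0$. Writing the boundary condition as a source, we have
\[
\partial_\tau w+\partial_xw+rw=y\,\delta_0-a\,\mu_\tau,\qquad \int_0^\infty rw\,dx=y-a .
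\]
The numbers $y-\xi$ and $\xi-a$ have the same sign. Hence $(y-\xi)\delta_0+(\xi-a)\mu_\tau=(y-a)\nu_\tau$ for a probability measure $\nu_\tau$, and
\begin{equation}\label{eq:w}
\partial_\tau w+\partial_xw+rw=\Big(\int_0^\infty rw\,dx\Big)\nu_\tau+\xi\,(\delta_0-\mu_\tau).
\end{equation}
Up to the last term, this is a linear Markov equation in which a neuron that fires restarts with the law $\nu_\tau$.

\textbf{Second step. Duality.} Let $\phi$ solve, for $s\le\tau\le t$,
\[
\partial_\tau\phi+\partial_x\phi=r\,(\phi-c(\tau)),\qquad c(\tau)=\int\phi(\tau,\cdot)\,d\nu_\tau,\qquad\phi(t,\cdot)=\psi .
\]
Integrating along characteristics gives a linear Volterra equation for $c$. This yields a bounded Borel solution $\phi$, defined everywhere and absolutely continuous on every characteristic. Integrating $\phi w$ along characteristics and using \eqref{eq:w}, we find
\[
\int\psi\,w(t)=\int\phi(s)w(s)+\int_s^t\xi(\tau)\Big(\phi(\tau,0)-\int\phi(\tau,\cdot)\,d\mu_\tau\Big)d\tau .
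\]
Since $w(s)$ has mass zero, it remains to prove that $\Omega(\tau):=\osc\phi(\tau,\cdot)\le C[\psi]e^{-\alpha(t-\tau)}$.

\textbf{Third step. Decay of the oscillation.} Fix $\tau\in[s,t]$ and two ages $x^1,x^2$. For $0\le z\le L:=t-\tau$, put
\[
\rho_i(z)=r(x^i+z,J(\tau+z)),\quad \phi_i(z)=\phi(\tau+z,x^i+z),\quad D=\phi_1-\phi_2,\quad\eta=|\rho_1-\rho_2|,
\]
and put $\eta=0$ for $z>L$. Where $\rho_1\ge\rho_2$, we have $D'=\rho_1D+\eta(\phi_2-c)$, and the other case is symmetric. As $c$ is an average of $\phi$, it follows that
\[
|D'-\max(\rho_1,\rho_2)D|\le\eta\,\Omega(\tau+z),\qquad\text{with}\quad\max(\rho_1,\rho_2)\ge\underline r(z)+\eta(z).
\]
Moreover $|D(L)|\le[\psi]e^{\underline R(L)-\beta L}$. Let $0<\alpha\le\beta/2$ and $\Omega^*=\sup_{s\le\tau\le t}e^{\alpha(t-\tau)}\Omega(\tau)<\infty$. Integrating backwards, we obtain
\[
e^{\alpha L}|D(0)|\le[\psi]+\Omega^*\int_0^\infty\eta(z)\exp\Big(\alpha z-\underline R(z)-\int_0^z\eta\Big)dz .
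\]
We know that $\eta\le r_M$ and $\eta e^{-\underline R}\le He^{-\beta z}$. Choose $Z>0$ with $H\int_Z^\infty e^{-\beta z/2}dz\le\frac12$, and let $P=\exp(-\int_0^Z\eta)\ge e^{-r_MZ}$. Splitting at $Z$, the last integral is at most
\[
e^{\alpha Z}(1-P)+\tfrac12P\le e^{\alpha Z}\big(1-\tfrac12e^{-r_MZ}\big)=:\vartheta .
\]
For $\alpha$ small, $\vartheta<1$. Taking the supremum over $\tau,x^1,x^2$ gives $\Omega^*\le[\psi]/(1-\vartheta)$.
\end{proof}

We may always take $\underline r=r_1\mathbf 1_{x\ge x_1}$ and $\beta=r_1$. Then $[\psi]\le2e^{r_1x_1}\sup|\psi|$, and for some $C,\alpha_0>0$,
\begin{equation}\label{eq:L1}
\|w(t)\|_1\le C\Big(e^{-\alpha_0(t-s)}\|w(s)\|_1+\int_s^te^{-\alpha_0(t-\tau)}\zeta(\tau)d\tau\Big).
\end{equation}

\begin{lemma}[Periodic inputs]\label{lem:per}
For a $P$-periodic input, Eq.~\eqref{eq:lin} has a unique $P$-periodic solution. The map that sends the input to the function $(t,J)\mapsto g_t(J)$ is continuous from $L^\infty$ to $C(\R/P\mathbb Z\times[0,r_M])$, and its range is relatively compact.
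\end{lemma}

\begin{proof}
For equal inputs, $\zeta=0$. By \eqref{eq:L1}, a power of the period map is then a contraction of the set of probability densities. Continuity follows from \eqref{eq:L1} with $s\to-\infty$, from $\zeta\le|a|$ and from Lemma~\ref{lem:equi}. Compactness follows from Lemma~\ref{lem:equi} and Ascoli's theorem.
\end{proof}

\section{Convergence towards periodic solutions}\label{sec:conv}

\subsection{A criterion that is independent of the delay}\label{sec:crit}

A set $\cN$ of probability densities is called \emph{absorbing} if it is invariant under Eq.~\eqref{eq:lin} for every input, if there is $T$ such that every solution belongs to $\cN$ for $t\ge T$, and if $\inf_{n\in\cN}G(n,r_M)>0$. Such a set contains the values of all periodic solutions of Eq.~\eqref{eq:lin}. For two solutions with values in $\cN$ we set
\[
\Delta(t)=\sup_{0\le J\le r_M}|\log g_t(J)-\log\wt g_t(J)| .
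\]
By \eqref{eq:L1}, there are $C_1,\alpha>0$ and a \emph{memory constant} $M$ such that, for all such pairs,
\begin{equation}\label{eq:mem}
\Delta(t)\le C_1e^{-\alpha(t-s)}\|w(s)\|_1+M\alpha\int_s^te^{-\alpha(t-\tau)}\zeta(\tau)d\tau .
\end{equation}
Proposition~\ref{prop:mem} with $\psi=r(\cdot,J)$ says more. If
\begin{equation}\label{eq:Munif}
[r(\cdot,J)]\le H'\,G(n,J)\qquad\text{for all }n\in\cN,\ J\in[0,r_M],
\end{equation}
then $M$ can be chosen depending only on $\beta$, $H'$ and an upper bound for $r_M$.

Let $\cG=\{G(n,\cdot):n\in\cN\}$. An \emph{orbit} is a sequence in $[0,r_M]$ in which each term is the image of the previous one by some element of $\cG$. We say that (H) holds if there are an absorbing set, constants as in \eqref{eq:mem}, and disjoint compact intervals $U_-<U_0<U_+$ in $(0,r_M]$ with the following properties.

\begin{itemize}
\item[(H1)] There is $\e_0>0$ such that, for all $g\in\cG$, the $\e_0$-neighbourhood of $g(U_\pm)$ in $[0,r_M]$ lies in $U_\mp$, and $g(U_0)\supset U_0$. Every orbit that starts outside $U_0$ reaches $U_-\cup U_+$.
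\item[(H2)] There are constants with $L_-L_+<1<L_0$ such that, for all $g\in\cG$, the ratio
\[
|\log g(J)-\log g(J')|\,/\,|\log J-\log J'|
\]
is at most $L_\pm$ for $J\neq J'$ in $U_\pm$, and at least $L_0$ for $J\neq J'$ in $U_0$.
\item[(H3)] With $m_i=\max U_i$, we have $M\Gamma<1$, where
\[
\Gamma=\max\Big\{\frac{m_0}{L_0-1},\ \frac{m_-L_+(1+L_-)}{1-L_-L_+},\ \frac{m_+L_-(1+L_+)}{1-L_-L_+}\Big\}.
\]
\end{itemize}

Stability is understood in the sense of Lyapunov, for data in $\cN\times L^1((-d,0);[0,r_M])$ and for the distance $\|n(t)-\wt n(t)\|_1+\int_{t-d}^t|I-\wt I|$.

\begin{theorem}[Classification of the dynamics]\label{th:crit}
Assume \eqref{as:r} and (H), and let $d>0$.

(i) For every pattern $\ell$, Eq.~\eqref{eq:Ed} has a $2d$-periodic solution $(n_\ell,I_\ell)$ with $I_\ell(t)\in U_{\ell(t)}$, unique up to null sets. The pattern $\ell\equiv0$ gives the steady state.

(ii) For every solution there is a pattern $\ell$ such that $\|n(t)-n_\ell(t)\|_1\to0$ and $I(t+2kd)\to I_\ell(t)$ for all $t$. In particular, there are no other periodic solutions, of any period.

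(iii) For each $n_\ini\in\cN$, the histories for which $\ell\ne0$ almost everywhere form a residual subset of $L^1((-d,0);[0,r_M])$.

(iv) The solution $(n_\ell,I_\ell)$ is stable if and only if $\ell\neq0$ almost everywhere. In that case, if $n_\ini\in\cN$ and $I_\ini(\theta)\in U_{\ell(\theta)}$ for almost every $\theta$, then $\|n(t)-n_\ell(t)\|_1+\|I-I_\ell\|_{L^\infty(t-d,t)}$ decays exponentially.
\end{theorem}

All comparisons below rest on two one-step estimates. Consider two solutions of Eq.~\eqref{eq:Ed} that belong to $\cN$ at time $t$, and set $v=|\log I-\log\wt I|$. If $I(t-d)$ and $\wt I(t-d)$ both lie in $U_\pm$, then
\begin{equation}\label{eq:out}
v(t)\le L_\pm v(t-d)+\Delta(t),\qquad\zeta(t)\le|a(t)|\le m_\mp L_\pm\,v(t-d).
\end{equation}
If $I$ and $\wt I$ lie in $U_0$ at times $t-d$ and $t$, then
\begin{equation}\label{eq:in}
L_0\,v(t-d)\le v(t)+\Delta(t),\qquad\zeta(t)\le|y(t)|\le m_0\,v(t).
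\end{equation}
These follow from (H1), (H2) and \eqref{def:zeta}. We also use that, for finite numbers $X_\pm,D\ge0$,
\begin{equation}\label{eq:X}
X_+\le L_-X_-+D\ \text{ and }\ X_-\le L_+X_++D\quad\Longrightarrow\quad X_\pm\le\frac{1+L_\mp}{1-L_-L_+}\,D .
\end{equation}

\subsection{Periodic solutions and global convergence}

\begin{proof}[Proof of Theorem~\ref{th:crit} (i) and (ii)]
\textbf{First step. Existence.} Let $g,h\in\cG$. In the variable $\log J$, the map $g\circ h$ is a contraction of $U_\pm$. The inverse branches $g^{-1},h^{-1}:U_0\to U_0$ are well defined and are contractions too. Hence, for each $i\in\{-,0,+\}$, there is a unique pair $(F,F')\in U_i\times U_{-i}$ with $F=g(F')$ and $F'=h(F)$. We write $F=F_i(g,h)$. The contractions are uniform, so $F_i$ is Lipschitz for the uniform norm. By uniqueness,
\begin{equation}\label{eq:F}
F_i(g,h)=g\big(F_{-i}(h,g)\big).
\end{equation}

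Given a $2d$-periodic function $I\in L^\infty$ with values in $[0,r_M]$, let $g_t$ be the response function of the periodic solution with input $I(t-d)$. Define
\begin{equation}\label{eq:T}
\cT I(t)=F_{\ell(t)}(g_t,g_{t-d}).
\end{equation}
By Lemma~\ref{lem:per}, $\cT$ is a continuous map of this closed convex set into itself, with relatively compact range. Schauder's theorem gives a fixed point, which we define for every $t$ by the right-hand side of \eqref{eq:T}. By \eqref{eq:F} it satisfies $I(t)=g_t(I(t-d))$, so it solves Eq.~\eqref{eq:Ed}.

\textbf{Second step. Every solution has a pattern.} For any solution and any $t$, the sequence $I(t+kd)$ is an orbit for large $k$. By (H1), it either remains in $U_0$ or eventually alternates between $U_-$ and $U_+$. There is thus a unique $\ell(t)$ such that $I(t+2kd)\in U_{\ell(t)}$ for all large $k$, and $\ell$ is a pattern. The steady state gives a constant orbit, so its pattern is $0$.

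\textbf{Third step. Solutions with the same pattern converge to each other.} For two such solutions, let $D=\limsup_{t\to\infty}\Delta(t)<\infty$. Fix $\theta$ and consider the times $\theta+kd$.

If $\ell(\theta)\ne0$, let $X_\pm$ be the upper limit of $v$ along those times at which $\ell=\pm$. By \eqref{eq:out}, these numbers satisfy \eqref{eq:X}. If $\ell(\theta)=0$, the upper limit $X_0$ of $v$ satisfies $L_0X_0\le X_0+D$ by \eqref{eq:in}. In both cases,
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}v(\theta+kd)\le CD,\qquad\limsup_{k\to\infty}\zeta(\theta+kd)\le\Gamma D .
\end{equation}
This need not be uniform in $\theta$. However, $\zeta$ is bounded, so dominated convergence gives $\int_{kd}^{(k+1)d}(\zeta-\Gamma D)_+\to0$. Consequently
\[
\limsup_{t\to\infty}\ \alpha\int_T^te^{-\alpha(t-\tau)}\zeta(\tau)d\tau\le\Gamma D .
\]
Now \eqref{eq:mem} yields $D\le M\Gamma D$, and therefore $D=0$. By \eqref{eq:limsup}, $v(\theta+kd)\to0$ for every $\theta$. Also $\int_{kd}^{(k+1)d}\zeta\to0$, and \eqref{eq:L1} gives $\|w(t)\|_1\to0$. If the two patterns only agree almost everywhere, the same argument applies with almost every $\theta$.

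This proves the uniqueness in (i) and the convergence in (ii). Finally, let $(n,I)$ be $P$-periodic, and take integers $k_j\to\infty$ with $2k_jd\to0$ modulo $P$. The translates of $(n,I)$ by $2k_jd$ converge in $L^1_{\rm loc}$ both to $(n,I)$ and to $(n_\ell,I_\ell)$, so these coincide.
\end{proof}

\subsection{Generic histories and stability}

\begin{proof}[Proof of Theorem~\ref{th:crit} (iii)]
Consider a solution with $n_\ini\in\cN$. Using the inverse branches on $U_0$, define for $\theta\in[-d,0]$
\[
\chi(\theta)=\lim_{k\to\infty}g_{\theta+d}^{-1}\circ\dots\circ g_{\theta+kd}^{-1}(m_0).
\]
This is the only starting point whose successive images by $g_{\theta+d},g_{\theta+2d},\dots$ remain in $U_0$. Hence $\ell(\theta)=0$ implies $I_\ini(\theta)=\chi(\theta)$. By (H2),
\[
|\log\chi(\theta)-\log\chi(\theta')|\le\frac1{L_0-1}\sup_{k\ge1}\|\log g_{\theta+kd}-\log g_{\theta'+kd}\|_\infty .
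\]
The function $\chi$ depends on the history, but by Lemma~\ref{lem:equi} it belongs to a compact set $\mathcal K\subset C([-d,0])$ that does not. By Baire's theorem, it suffices to prove that for each $\e>0$ the set
\[
Z_\e=\big\{f\in L^1((-d,0);[0,r_M]):\ |\{f=\chi\}|\ge\e\text{ for some }\chi\in\mathcal K\big\}
\]
is closed and has empty interior.

Let $f_j\in Z_\e$ converge to $f$, with corresponding functions $\chi_j$. Along a subsequence, $f_j\to f$ almost everywhere and $\chi_j\to\chi$ uniformly. Then $f=\chi$ almost everywhere on $\limsup_j\{f_j=\chi_j\}$, a set of measure at least $\e$. So $Z_\e$ is closed.

Next, let $f_0$ be continuous with values in $[0,r_M-h]$, where $h>0$. Let $f(\theta)=f_0(\theta)+h\,\mathrm{frac}(j\theta/d)$, where $\mathrm{frac}$ is the fractional part. Let $\omega$ be a common modulus of continuity for the functions $\chi-f_0$, $\chi\in\mathcal K$. On each of the $j$ teeth, the equality $f=\chi$ holds on a proportion at most $\omega(d/j)/h$. Thus $f\notin Z_\e$ for large $j$. Such functions are dense.
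\end{proof}

\begin{lemma}[Stability estimate]\label{lem:stab}
Let $\ell$ be a pattern and $B\subset[-d,0)$ a Borel set. Consider two solutions with initial densities in $\cN$. Assume that for $\theta\in[-d,0)\setminus B$ we have $\ell(\theta)\ne0$, both histories lie in $U_{\ell(\theta)}$, and they differ by at most $\e$. Then there are $C,\lambda>0$, depending only on $r$, $d$ and the constants in (H), such that for $t\ge0$,
\[
\|w(t)\|_1+|y(t)|\,\mathbf 1_{t\notin B+d\mathbb Z}\le C\,W(t),\qquad W(t):=e^{-\lambda t}\big(\|w(0)\|_1+\e\big)+|B| .
\]
\end{lemma}

\begin{proof}
We may assume $\e>0$. Note that $W(t-s)\le e^{\lambda s}W(t)$ for $s\ge0$. Call $t$ good if $t\notin B+d\mathbb Z$. At good times both activities lie in $U_{\ell(t)}$, by (H1).

Fix $t_1>0$. Let $D=\sup_{[0,t_1]}\Delta/W$, and let $X_\pm$ be the supremum of $v/W$ over the good times in $[-d,t_1]$ at which $\ell=\pm$. By \eqref{eq:out} and the assumption on the histories,
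\[
X_\pm\le e^{\lambda d}L_\mp X_\mp+D+C .
\]
Let $\Gamma_\lambda$ be the maximum of the last two terms in (H3), with $L_\pm$ replaced by $e^{\lambda d}L_\pm$. For small $\lambda$, \eqref{eq:X} and \eqref{eq:out} give $\zeta\le\Gamma_\lambda(D+C)W$ at good times in $[0,t_1]$. The other times contribute at most $C|B|$ to the integral in \eqref{eq:mem}. Therefore
\[
D\le C+\frac\alpha{\alpha-\lambda}\,M\Gamma_\lambda\,(D+C).
\]
For small $\lambda$, the coefficient of $D$ on the right is less than $1$. Thus $D$ and $X_\pm$ are bounded independently of $t_1$. We conclude with \eqref{eq:L1}, taking $\lambda<\alpha_0$.
\end{proof}

This proof uses only the inclusions $g(U_\pm)\subset U_\mp$, the constants $L_\pm$ and the last two terms of $\Gamma$. It remains valid when $U_-=U_+$.

\begin{proof}[Proof of Theorem~\ref{th:crit} (iv)]
Assume $\ell\ne0$ almost everywhere. The exponential decay is Lemma~\ref{lem:stab} with $|B|=0$. If $\|I_\ini-I_\ell\|_{L^1(-d,0)}\le\e^2$ with $\e<\e_0$, the set $B=\{|I_\ini-I_\ell|>\e\}\cup\{\ell=0\}$ has measure at most $\e$. Outside $B$ the history lies in $U_{\ell(\theta)}$ by (H1), and the lemma gives stability.

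Assume now that $\ell=0$ on a set of positive measure. By (iii) with $n_\ini=n_\ell(0)$, there are histories arbitrarily close to $I_\ell$ whose pattern is nonzero almost everywhere. For them,
\[
\liminf_{t\to\infty}\int_{t-d}^t|I-I_\ell|\ge\mathrm{dist}(U_0,U_-\cup U_+)\,\big|\{\ell=0\}\cap[0,d)\big|>0 ,
\]
so $(n_\ell,I_\ell)$ is unstable.
\end{proof}

\subsection{Large delays}

\begin{proof}[Proof of Theorem~\ref{th:large}]
Since $\Phi(J)=G(\ov n_J,J)$ and $\ov n_J\in\cN$, the continuous function $\Phi$ maps $U_\pm$ into $U_\mp$. It therefore has a two-cycle $I_\pm\in U_\pm$.

The estimate is trivial for $\theta<T$. On $[kd,(k+1)d)$ we compare $n$ with $\wt n=\ov n_{J_k}$, which solves Eq.~\eqref{eq:lin} with input $J_k$ and activity $\wt I=J_{k+1}$. We set $\wt I=J_0$ on $[-d,0)$. For $T\le\theta<d$ and all $k\ge-1$, $I(kd+\theta)$ lies in the same interval $U_\pm$ as $J_{k+1}$. Thus \eqref{eq:out} holds at these times for $k\ge0$, and $v(\theta-d)=0$.

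Let $D(\theta)=\sup_{k\ge0}\Delta(kd+\theta)$. Applying \eqref{eq:X} to the suprema of $v(kd+\theta)$ over even and odd $k$, we get
\[
v(kd+\theta)\le CD(\theta),\qquad\zeta(kd+\theta)\le\Gamma D(\theta).
\]
We use \eqref{eq:mem} with $s=kd+T$ and take the supremum in $k$:
\[
D(\theta)\le2C_1e^{-\alpha(\theta-T)}+M\Gamma\alpha\int_T^\theta e^{-\alpha(\theta-\tau)}D(\tau)d\tau .
\]
Gronwall's lemma gives $D(\theta)\le2C_1e^{-(1-M\Gamma)\alpha(\theta-T)}$. This bounds $v$ and $\zeta$, and \eqref{eq:L1} then bounds $\|w\|_1$. None of the constants depends on $d$ or $k$.
\end{proof}

\section{Rates that satisfy the criterion}\label{sec:ex}

To check (H2), it is enough to bound the elasticity $-Jg'(J)/g(J)$.

\subsection{Large connectivity}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{First step. The memory constant.} Choose $x_1>0$ with $C_0e^{-\beta x_1}\le\frac12$. Then \eqref{as:r} holds with $r_1=\varphi(br_M)/2$. Let
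\[
\cN=\Big\{n:\ \int_z^\infty n\ge\tfrac12e^{-r_Mz}\ \text{ for }0\le z\le x_1\Big\}.
\]
By \eqref{eq:tail}, this set is invariant and is reached at time $T=x_1$. It contains an $L^1$-neighbourhood, among probability densities, of every periodic state. For $g\in\cG$ we have $g(J)\ge c\,\varphi(bJ)$ with $c=\frac14e^{-r_Mx_1}$, so $\cN$ is absorbing. With $\underline r=0$, we have $[r(\cdot,J)]\le2C_0\varphi(bJ)$. Hence \eqref{eq:Munif} holds with $H'=2C_0/c$, and $M$ does not depend on $b$.

The elasticity of $g\in\cG$ at $J$ is a weighted average of $E(\cdot,bJ)$.

\textbf{Second step. The case $p>1$.} Fix $q\in(1,p)$ and $u_0>0$ such that $E\ge q$ for $u\ge u_0$. With $c_0=c\,\varphi(u_0)$, all $g\in\cG$ satisfy
\[
g(J)\ge c_0\quad\text{for }J\le u_0/b,\qquad g(J)\le r_M\Big(\frac{u_0}{bJ}\Big)^q\quad\text{for }J\ge u_0/b .
\]
Let $\e_b=\sup_{\cG}g(c_0/2)$. The same argument with other exponents shows that $\e_b=O(b^{-q'})$ for every $q'<p$. Let $\eta_b=r_M^{1/q}(u_0/b)^{1-1/q}$, which tends to $0$, and define
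\[
U_-=\big[\tfrac12\inf_{\cG}g(r_M),\,2\e_b\big],\qquad U_0=[u_0/b,\,\eta_b],\qquad U_+=[c_0/2,\,r_M].
\]
For large $b$ these intervals are disjoint and ordered. We have $g(U_-)\subset[c_0,r_M]$ and $g(U_+)\subset[\inf_\cG g(r_M),\e_b]$. Moreover $g(u_0/b)\ge c_0>\eta_b$ and $g(\eta_b)\le u_0/b$, so $g(U_0)\supset U_0$. A point below $U_0$ is sent into $U_+$, and a point above $U_0$ is sent below $U_0$. This proves (H1).

We may take $L_0=q$ and $L_-=O(b\e_b)$. We may take $L_+=O(1)$ if $p<\infty$, and $L_+=O(b^{N+1})$ if $p=\infty$. In both cases $b\e_b(1+L_+)\to0$. Since $m_0=\eta_b$ and $m_-=2\e_b$, we obtain $L_-L_+\to0$ and $\Gamma\to0$. Thus (H) holds for large $b$, and (b) follows from Theorem~\ref{th:crit}.

\textbf{Third step. The case $p<1$.} Let $U=[\iota_b,\iota_b']$, with $\iota_b=\inf_\cG g(r_M)$ and $\iota_b'=\sup_\cG g(\iota_b)$. Every orbit lies in $U$ after two steps, and $g(U)\subset U$. In particular $\ov I\in U$.

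Fix $q\in(p,1)$. For large $u$ we have $E\le q$, and hence $\varphi(u)\ge c'u^{-q}$ for some $c'>0$. Therefore $b\iota_b\ge cb\,\varphi(br_M)\to\infty$, and the supremum $L$ of the elasticities on $U$ tends to $p$. If $p>0$, then $S(x,u)\to0$ uniformly in $x$ as $u\to\infty$, so $\iota_b'\to0$. Whether $p=0$ or $p>0$, we get $M\iota_b'L/(1-L)\to0$.

For large $b$ we can thus apply Lemma~\ref{lem:stab} with $U_-=U_+=U$, $L_\pm=L$ and $B=\emptyset$. We apply it to the steady state and to the given solution, restarted at time $T+2d$. This proves (a).
\end{proof}

\begin{remark}\label{rk:p}
Differentiating $\Phi$ at $\ov I$ gives
\[
-\Phi'(\ov I)=\int_0^\infty\Big(\int_0^xE(y,b\ov I)\,r(y,\ov I)\,dy\Big)e^{-R(x,\ov I)}dx\Big/\int_0^\infty e^{-R(x,\ov I)}dx .
\]
Since $\ov I\ge c\,\varphi(b\ov I)$, we have $b\ov I\to\infty$. Since $R(x,\ov I)=\varphi(b\ov I)(x+O(1))$, we have $\int Re^{-R}/\int e^{-R}=1+O(\varphi(b\ov I))$. This ratio is bounded, and it tends to $1$ if $p>0$. Hence $\Phi'(\ov I)\to-p$.
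\end{remark}

\subsection{A steep threshold}

We turn to the rate of \cite{PPS1,PRS}, in which inhibition lengthens the refractory period.

\begin{prop}[Threshold rate]\label{prop:thr}
Let $r(x,I)=r_0+\mathbf 1_{x\ge\sigma(b(I-I_*))}$ with $r_0>0$, and $r_M=1+r_0$. Assume that $\sigma:\R\to(0,\infty)$ is $C^1$ with $\sigma'>0$, and that
\[
\lim_{|u|\to\infty}u\,\sigma'(u)e^{-r_0\sigma(u)}=0,\qquad e^{-r_0\sigma(+\infty)}<I_*-r_0<e^{-r_M\sigma(-\infty)} .
\]
Then (H) holds for large $b$.
\end{prop}

\begin{proof}
Let $T=\sigma(b(r_M-I_*))$. Let $\cN$ be the set of densities such that, for almost every $z\le T$,
\[
e^{-r_Mz}\le\int_z^\infty n\le e^{-r_0z},\qquad r_0e^{-r_Mz}\le n(z)\le r_Me^{-r_0z}.
\]
It is absorbing by \eqref{eq:char}, \eqref{eq:tail} and $r_0\le I\le r_M$. With $\underline r=\beta=r_0$, \eqref{eq:Munif} holds with $H'=1/r_0$, so $M$ does not depend on $b$.

Write $u=b(J-I_*)$, so that $g(J)=r_0+\int_{\sigma(u)}^\infty n$. There are $u_0,\eta>0$, independent of $b$, such that $g\ge I_*+2\eta$ for $u\le-u_0$ and $g\le I_*-2\eta$ for $u\ge u_0$. For large $b$, (H1) then holds with
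\[
U_-=[r_0/2,\,I_*-\eta],\qquad U_0=[I_*-u_0/b,\,I_*+u_0/b],\qquad U_+=[I_*+\eta,\,r_M].
\]
On these intervals the elasticity is comparable to $|g'|=b\,\sigma'(u)\,n(\sigma(u))$. On $U_0$ this is bounded below by a positive multiple of $b$. On $U_\pm$ we have $|u|\ge b\eta$, so $|g'|\le(r_M/\eta)|u|\sigma'(u)e^{-r_0\sigma(u)}$, which tends to $0$. Hence $L_0\to\infty$, $L_\pm\to0$ and $\Gamma\to0$.
\end{proof}

The simulations of \cite{PRS} use $r_0=\frac12$, $I_*=\frac34$ and $\Phi=\frac34-\frac14\tanh(4u)$, with $b$ equal to their parameter $\gamma$. Then $e^{-\sigma/2}=\frac34(2-1/\Phi)$, so $\sigma'e^{-\sigma/2}$ decays exponentially. The second condition reads $0<\frac14<\frac{27}{64}$. That family is therefore covered for large $\gamma$.

\subsection{A short refractory period}

\begin{prop}[Fixed nonlinearity]\label{prop:short}
Let $r(x,I)=\varphi(I)\mathbf 1_{x\ge\sigma}$, where $\varphi$ is $C^1$, positive and non-increasing. Assume that $\varphi'<-1$ at its fixed point, and that $\varphi$ has exactly one two-cycle, along which the product of the derivatives is less than $1$. Then (H) holds for small $\sigma$.
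\end{prop}

\begin{proof}
Take $r_M>\varphi(0)$, $T=\sigma$ and $\cN=\{n:\ n\le r_M\text{ on }[0,\sigma]\}$. The elements of $\cG$ have the form $A\varphi$ with $1-r_M\sigma\le A\le1$, and have the same elasticity as $\varphi$.

Choose a small interval $U_0$ around the fixed point, contained in the interior of $\varphi(U_0)$. Choose small intervals $U_\pm$ around the two-cycle with $\varphi(U_\pm)\subset\operatorname{int}U_\mp$. If they are small enough, (H2) holds, and $\Gamma$ does not depend on $\sigma$. The map $\varphi\circ\varphi$ is non-decreasing and has three fixed points, of which the middle one is repelling. By compactness, some iterate of $\varphi$ maps $[0,r_M]\setminus\operatorname{int}U_0$ into the interior of $U_-\cup U_+$. These properties persist when the factors $A$ are close to $1$, which gives (H1).

Finally, measure time and age in units of $\sigma$. This multiplies $r$, $G$ and $\zeta$ by $\sigma$, and leaves $\Delta$ unchanged. If $r_M\sigma\le\frac12$, the new rate is at most $1$ and satisfies \eqref{eq:Munif} with $\underline r=0$, $\beta=1$ and $H'=2e$. Its memory constant is therefore an absolute constant. In the original units $M=O(\sigma)$, and (H3) follows.
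\end{proof}

This applies to $\varphi(I)=e^{-bI}$ for every $b>e$, thanks to the following observation. A two-cycle of $J\mapsto Ae^{-bJ}$, written as $u_\pm=bJ_\pm$, satisfies $\log u_+-\log u_-=u_+-u_-$. The geometric mean is smaller than the logarithmic mean, so the product $u_-u_+$ of the derivatives is less than $1$. Every two-cycle is thus attracting, and there is at most one.

\section{Periodic solutions for general inhibitory rates}\label{sec:gen}

Without (H), we still obtain periodic solutions by using patterns that oscillate fast and vanish most of the time.

\begin{proof}[Proof of Theorem~\ref{th:gen}]
\textbf{First step. The gain.} Let $\tau(x)=e^{R(x,\ov I)}\int_x^\infty e^{-R(y,\ov I)}dy$ be the mean waiting time of a neuron of age $x$, so that $\tau(0)=1/\ov I$. Fubini's theorem gives
\[
-\Phi'(\ov I)=\int_0^\infty|\partial_Ir(x,\ov I)|\,\ov n(x)\,\frac{\tau(x)}{\tau(0)}\,dx,\qquad\kappa=\int_0^\infty|\partial_Ir(x,\ov I)|\,\ov n(x)\,dx .
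\]
If $r$ is non-decreasing in $x$, then $\tau(x)\le\tau(0)$ and $|\Phi'(\ov I)|\le\kappa$. If $\kappa>1$, the self-map $\ov g\circ\ov g$ of $[0,r_M]$ has slope $\kappa^2>1$ at $\ov I>0$. It therefore has a fixed point in $[0,\ov I)$, which belongs to a two-cycle.

\textbf{Second step. A fixed point problem for (a).} A $2\delta$-periodic solution for the delay $\delta$ is also a solution for the delay $(2k+1)\delta$. It is thus enough to treat all sufficiently small delays $\delta\le1$.

Put $J_0=\ov I$. By the implicit function theorem, for $g,h$ close to $\ov g$ in $C^1$, the map $g\circ h$ has a unique fixed point $F_i(g,h)$ near each $J_i$, $i\in\{-,0,+\}$. The derivative of $g\circ h$ stays away from $1$ there, so $F_i$ is Lipschitz for the uniform norm. By uniqueness, \eqref{eq:F} holds. Note also that $n\mapsto G(n,\cdot)$ is Lipschitz from $L^1$ to $C^1$.

For $0<\eta<1$, let $\ell=+$ on $[0,\eta\delta)$ and $\ell=0$ on $[\eta\delta,\delta)$, extended by $\ell(t+\delta)=-\ell(t)$. Let $I^0(t)=J_{\ell(t)}$. Let $X$ be the set of $2\delta$-periodic functions $I$ with values in $[0,r_M]$ such that $\|I-I^0\|_\infty\le\e$. By \eqref{eq:L1}, the periodic solution $n$ with input $I(t-\delta)$ satisfies, for every constant $j\in[0,r_M]$,
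\begin{equation}\label{eq:near}
\sup_t\|n(t)-\ov n_j\|_1\le C\big(\|I-j\|_{L^\infty(\{\ell=0\})}+\eta\big),
\end{equation}
with $C$ independent of $\delta\le1$. Take $j=\ov I$, and fix $\e$ small. For small $\eta$, the formula \eqref{eq:T}, with $d=\delta$, then defines on $X$ a continuous map $\cT$ with relatively compact range. Schauder's theorem gives $I\in X$ such that
\[
I=I^0+s\,(\cT I-I^0),\qquad s=\min\big(1,\ \e/\|\cT I-I^0\|_\infty\big).
\]

\textbf{Third step. We have $s=1$ when $\delta$ and $\eta$ are small.} Otherwise there is a sequence of such fixed points with $\delta,\eta\to0$ and $\|\cT I-I^0\|_\infty>\e$. By Lemma~\ref{lem:equi} and periodicity, $\sup_t\|g_t-g_0\|_\infty\to0$. Hence the oscillation of $I$ on $\{\ell=0\}$ tends to $0$. Along a subsequence, $s\to s_\infty\in[0,1]$, and $I$ tends to a constant $j$ uniformly on $\{\ell=0\}$. By \eqref{eq:near}, $g_t\to\hat g:=G(\ov n_j,\cdot)$ in $C^1$, uniformly in $t$. We obtain
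\[
j=\ov I+s_\infty(f-\ov I),\qquad\text{where }f=F_0(\hat g,\hat g),
\]
and $\hat g(f)=f$ by \eqref{eq:F}.

If $j>\ov I$, then $\hat g(j)=\Phi(j)\le\ov I<j$. As $\hat g$ is non-increasing, this forces $f<j$, which contradicts the formula for $j$. The case $j<\ov I$ is symmetric. Therefore $j=\ov I$ and $\hat g=\ov g$. But then $\|\cT I-I^0\|_\infty\to0$, a contradiction.

For small $\delta$ and $\eta$ we thus have $I=\cT I$, and $I$ solves Eq.~\eqref{eq:Ed} by \eqref{eq:F}. It spends a proportion $\eta/2$ of the time near $J_+$, so different values of $\eta$ give solutions that are not translates of each other. This proves (a).

\textbf{Fourth step. Proof of (b).} By \eqref{eq:char}, $n(t)$ has unbounded support, so $g_t$ is strictly decreasing. The activity has one-sided limits at the times $kd$, and
\[
I(kd^\pm)=g_{kd}\big(I((k-1)d^\pm)\big),\qquad k\ge1 .
\]
Its jump at time $0$ is $g_0(I_\ini)-I_\ini$, which vanishes for exactly one value of $I_\ini$. For any other value, all later jumps are nonzero. Suppose that $I(t)\to j$. By \eqref{eq:L1}, $n(t)\to\ov n_j$, hence $j=\Phi(j)=\ov I$ and $g_t\to\ov g$ in $C^1$. The ratio of consecutive jumps then tends to $-\kappa<-1$. This is impossible, since the jumps tend to $0$.
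\end{proof}

\begin{remark}
For $r=e^{-bI}\mathbf 1_{x\ge\sigma}$ we have $\Phi(I)=(\sigma+e^{bI})^{-1}$ and $\kappa=b\ov I$. So $\kappa>1$ exactly when $b>\sigma+e$. The non-degeneracy condition in (a) is then automatic, by the observation that follows Proposition~\ref{prop:short}. On the other hand $|\Phi'|\le b/(4\sigma)$. For $\sigma+e<b<4\sigma$, the iterates of $\Phi$ therefore always converge, while the network oscillates for every delay. Such a discrepancy was observed numerically, for another rate, in \cite{PRS}.
\end{remark}

\section{Conclusion and discussion}

For strong inhibition with $p\ne1$, the long time behaviour of Eq.~\eqref{eq:Ed} is now known for all delays and all initial data. When $p>1$, the convergence to equilibrium that holds without delay is destroyed by any delay, however small. The square wave is then one among uncountably many stable periodic states: the network can store any measurable subset of $[0,d)$ as the set of phases at which it is active.

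Several questions remain open. We have not treated the critical exponent $p=1$. At intermediate connectivity, Theorem~\ref{th:gen} gives periodic solutions, but says nothing about their stability or about the global dynamics. Finally, a distributed delay makes the input continuous, and our classification does not apply to it. We expect that for a narrow kernel most patterns survive only as long transients.

\end{document}
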